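# Anatomy of Dephased Fluorescence: Exact paths, distributions and correlations at any measurement efficiency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the trajectory statistics of a decaying qubit monitored by heterodyne detection, for any efficiency, pure dephasing rate and initial state. Earlier exact solutions require zero dephasing, where the state stays on a deterministic surface. With dephasing the state fills a volume, and we obtain its probability density as one contour integral of Bessel functions. We find the globally most likely path to every reachable state. It is unique except on a line segment of final states, where a circle of equally likely paths appears. All multitime state correlators are reduced to explicit integrals. The diagrammatic series for the two-time correlators is shown to be Borel summable up to unit efficiency, although the series for the energy variance always diverges. For a perfectly monitored pure state, any dephasing makes late energy gain doubly exponentially unlikely. The method extends to multilevel emitters holding one excitation.

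## I. Introduction

A qubit relaxes by emitting light, and a heterodyne record of that light determines a diffusive quantum trajectory [1]. Such trajectories have been observed in a superconducting circuit [2], including some on which the energy rises, as predicted by Bolund and Mølmer [3]. Jordan, Chantasri, Rouchon and Huard [4] studied their statistics with the stochastic path integral [5]. They derived six nonlinear equations for the most likely path and solved them for pure states on one great circle, with unit efficiency and no dephasing. They also computed state correlators to leading order in the efficiency $\eta$, an approximation they found acceptable up to $\eta\approx0.5$.

The problem without dephasing has since been solved much more fully. The state is then confined to a deterministically moving spheroid [2], on which Sarlette and Rouchon found its distribution [6]. This approach has been extended to larger systems [7] and connected to optimal paths at finite efficiency [8]. Dephasing destroys the confinement, and the observed thickness of the spheroid is attributed to it [2].

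For general monitored systems, correlators of the *signal* are known exactly [9]. Correlators of the *state* are nonlinear in the density matrix and have been treated perturbatively for nonideal measurements [4,10]. The general equations for most likely paths [11] are only necessary conditions, and they can have several solutions with the same endpoints [12].

Here we solve the full model of Ref. [4], including dephasing. To our knowledge, its distribution, state correlators and most likely paths have not previously been found exactly. The key fact is that the distance from the spheroid, suitably measured, is a quadratic functional of a process that is linear in the record. This lets us use three classical tools: linear quantum trajectories [13], the Sturm–Liouville evaluation of Gaussian path integrals [14], and minimization under one quadratic constraint [15]. All results are analytic.

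Section II introduces the coordinates. Section III finds the most likely paths and proves their global optimality. Section IV evaluates the path integral. Section V gives the correlators and compares them with the diagrammatic expansion. Section VI treats energy gain, and Sec. VII concludes. The Appendix covers multilevel emitters.

## II. Quadrature measurement of a dephasing qubit

We measure time in units of the relaxation time $\gamma_1^{-1}$. For pure dephasing rate $\gamma_\phi$ and efficiency $0<\eta\le1$, define
$$\kappa=2\gamma_\phi/\gamma_1,\qquad \gamma_2=(1+\kappa)/2,\qquad \zeta=\sqrt{\eta/2}.$$
The state is described by $u=1+z=2\rho_{ee}$ and $w=x+iy$. We assume $u_0>0$, since the ground state does not evolve. Given the quadrature signals $I,Q$, the Stratonovich equations of Ref. [4] are
$$
\begin{aligned}
\dot u&=-u+\tfrac{\eta}{2}u^2-\zeta u(xI+yQ),\\
\dot w&=-\gamma_2w+\tfrac{\eta}{2}uw+\zeta\,[u(I+iQ)-w(xI+yQ)].
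\end{aligned}\tag{1}
$$
The signals are $I=\zeta x+\xi_I$ and $Q=\zeta y+\xi_Q$, where $\xi_I,\xi_Q$ are independent unit white noises. We write $r=(I+iQ)/\sqrt2$.

We start from the coordinates of Ref. [2],
$$
q=\frac wu,\qquad \alpha=\frac2u-|q|^2=1+\frac{\det\rho}{\rho_{ee}^2}\ge1. \tag{2}
$$
Equation (1) gives $\frac{d}{dt}(2/u)=2/u-\eta+2\sqrt\eta\,{\rm Re}(q^*r)$ and
$$
\dot q=\tfrac{1-\kappa}{2}q+\sqrt\eta\,r,\qquad \dot\alpha=\alpha-\eta+\kappa|q|^2. \tag{3}
$$
Now set
$$
Z=e^{-t/2}q,\qquad A=e^{-t}(\alpha-\eta)-(\alpha_0-\eta). \tag{4}
$$
The equations of motion become
$$
\dot Z=-\tfrac\kappa2Z+\sqrt\eta\,e^{-t/2}r,\qquad A(t)=\kappa\int_0^t|Z|^2dt'. \tag{5}
$$
With $\epsilon_t=1-e^{-t}$, the state is recovered from
$$
u=\frac{2e^{-t}}{V},\qquad w=\frac{2e^{-t/2}Z}{V},\qquad V=\alpha_0-\eta\epsilon_t+A+|Z|^2. \tag{6}
$$
Note that $V(0)=2/u_0$ and $V\ge e^{-t}$.

The surface $A=0$ is the spheroid of Refs. [2,6],
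$$x^2+y^2+[\eta+(\alpha_0-\eta)e^t]\,u^2=2u,$$
and $A>0$ is its interior. We take $\kappa>0$ unless stated otherwise.

## III. Stochastic action and globally most likely path

The most likely path maximizes the log-probability of the record, with the states at times $0$ and $T$ fixed [4,5]. On solutions of Eq. (1), this quantity is the stochastic action
$$
\mathcal S=\int_0^T\!dt\,\big[-|r|^2+\zeta(xI+yQ)-\eta u/2\big]. \tag{7}
$$
By Eq. (1), the last two terms add up to $-1-\dot u/u$. Therefore
$$
\mathcal S=\ln\frac{u_0}{u_T}-T-\frac{\mathcal E[Z]}{\eta},\qquad
\mathcal E[Z]=\int_0^Te^{t}\,\big|\dot Z+\tfrac\kappa2Z\big|^2dt. \tag{8}
$$
Square-integrable records correspond one to one with paths from $Z_0$ of finite $\mathcal E$. The final state fixes $Z_T$ and $A_T$ through Eq. (4). We must thus minimize $\mathcal E$ over paths from $Z_0$ to $Z_T$, subject to the single constraint
$$\mathcal A[Z]\equiv\kappa\int_0^T|Z|^2dt=A_T.$$

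### A. Analytic solution for the nonideal measurement

Introduce a real multiplier $s$ and the momentum $\Pi=e^t(\dot Z+\kappa Z/2)$. Stationarity of $\mathcal E+s\mathcal A$ gives
$$
\frac{d}{dt}\begin{pmatrix}Z\\ \Pi\end{pmatrix}=
\begin{pmatrix}-\kappa/2&e^{-t}\\ \kappa s&\kappa/2\end{pmatrix}
\begin{pmatrix}Z\\ \Pi\end{pmatrix}. \tag{9}
$$
This linear system replaces the six nonlinear equations of Ref. [4]. The momenta used there are $p_j=\partial_j[\ln u+(2\,{\rm Re}\,\Pi^*Z-sA)/\eta]$ for $j=u,x,y$, with $t,\Pi,s$ held fixed.

Put $k=2\sqrt{\kappa s}$ and $\omega=ke^{-t/2}$. The recurrence relations of the modified Bessel functions show that Eq. (9) is solved by
$$\big(e^{-t/2}{\rm I}_{\kappa-1}(\omega),\,-\tfrac k2{\rm I}_\kappa(\omega)\big)\quad\text{and}\quad\big(e^{-t/2}{\rm K}_{\kappa-1}(\omega),\,\tfrac k2{\rm K}_\kappa(\omega)\big),$$
whose Wronskian is $1/2$. The transfer matrix $M(t;s)=\begin{pmatrix}\mathsf a&\mathsf b\\ \mathsf c&\mathsf d\end{pmatrix}$ from $0$ to $t$ therefore has entries
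$$
\begin{aligned}
\mathsf a&=\omega\,[{\rm K}_{\kappa-1}(\omega){\rm I}_\kappa(k)+{\rm I}_{\kappa-1}(\omega){\rm K}_\kappa(k)],\\
\mathsf b&=2e^{-t/2}[{\rm K}_{\kappa-1}(\omega){\rm I}_{\kappa-1}(k)-{\rm I}_{\kappa-1}(\omega){\rm K}_{\kappa-1}(k)],\\
\mathsf c&=\tfrac{k^2}{2}[{\rm K}_\kappa(\omega){\rm I}_\kappa(k)-{\rm I}_\kappa(\omega){\rm K}_\kappa(k)],\\
\mathsf d&=k\,[{\rm K}_\kappa(\omega){\rm I}_{\kappa-1}(k)+{\rm I}_\kappa(\omega){\rm K}_{\kappa-1}(k)].
\end{aligned}\tag{10}
$$
By Eq. (9), these are entire in $s$ and independent of $\eta$, and $\det M=1$. For $s\ge0$ they are nonnegative, and $\mathsf d\ge e^{\kappa t/2}$.

When $\mathsf b(T;s)\ne0$, the stationary path and its readout are
$$
\begin{gathered}
Z^{(s)}(t)=\mathsf a(t)Z_0+\mathsf b(t)\Pi_0,\qquad
r(t)=\frac{e^{-t/2}}{\sqrt\eta}\,[\mathsf c(t)Z_0+\mathsf d(t)\Pi_0],\\
\Pi_0=\frac{Z_T-\mathsf a(T)Z_0}{\mathsf b(T)}.
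\end{gathered}\tag{11}
$$
Integration by parts gives the value of $\mathcal E+s\mathcal A$ on this path,
$$
W(s)=[Z^*\Pi]_0^T=\frac{\mathsf a|Z_0|^2+\mathsf d|Z_T|^2-2\,{\rm Re}(Z_0^*Z_T)}{\mathsf b}, \tag{12}
$$
with the matrix evaluated at $T$.

### B. Selecting the most likely path

Several values of $s$ may satisfy the constraint. To select among them, we adapt the analysis of trust-region problems [15].

With $Z(0)=Z(T)=0$, Eq. (9) is a regular Sturm–Liouville problem. It has solutions at $s=-s_n$, the zeros of $\mathsf b(T;s)$, where $0<s_1<s_2<\cdots$. The real eigenfunctions $\varphi_n\propto\mathsf b(t;-s_n)$ are complete, and we normalize them by $\kappa\int_0^T\varphi_n\varphi_m\,dt=\delta_{nm}$.

Expand $Z^{(0)}=\sum_nh_n\varphi_n$, and expand any path with the same endpoints as $Z=\sum_nz_n\varphi_n$, both in $L^2$. The difference $Z-Z^{(0)}$ vanishes at the endpoints, and $Z^{(0)}$ is stationary for $\mathcal E$. Hence
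$$
\mathcal E[Z]=W(0)+\sum_ns_n|z_n-h_n|^2,\qquad \mathcal A[Z]=\sum_n|z_n|^2. \tag{13}
$$
Completing the squares gives
$$
\mathcal E[Z]+s\mathcal A[Z]=W(s)+\sum_n(s+s_n)\Big|z_n-\frac{s_nh_n}{s+s_n}\Big|^2, \tag{14}
$$
where
$$
W(s)=W(0)+\sum_n\frac{s\,s_n|h_n|^2}{s+s_n},\qquad
W'(s)=\sum_n\frac{s_n^2|h_n|^2}{(s+s_n)^2}=\mathcal A[Z^{(s)}]. \tag{15}
$$

The outcome depends on whether $h_1$ vanishes. Let $\pi_1$ be the momentum of $\varphi_1$. Equation (9) gives $\frac d{dt}(\varphi_1\Pi^{(0)}-\pi_1Z^{(0)})=\kappa s_1\varphi_1Z^{(0)}$, so
$$
s_1h_1=\pi_1(0)\,(Z_0-\mathsf d_1Z_T),\qquad \mathsf d_1\equiv\mathsf d(T;-s_1)=\frac{\pi_1(T)}{\pi_1(0)}. \tag{16}
$$
Since $\varphi_1$ has no interior zero, its slopes at the two ends have opposite signs, and $\mathsf d_1<0$. Define
$$
A_c=\begin{cases}\infty,&Z_T\ne Z_0/\mathsf d_1,\\[2pt] \sum_{n\ge2}s_n^2|h_n|^2/(s_n-s_1)^2,&Z_T=Z_0/\mathsf d_1.\end{cases}
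$$

*Case $0<A_T<A_c$.* By Eq. (15), $W'$ decreases strictly from $A_c$ to $0$ on $(-s_1,\infty)$. There is thus exactly one solution of
$$
W'(s)=A_T,\qquad s>-s_1. \tag{17}
$$
For this $s$, every coefficient $s+s_n$ in Eq. (14) is positive. Any other path obeying the constraint has strictly larger $\mathcal E$. **Equations (11) and (17) give the unique globally most likely path.**

*Case $A_T\ge A_c$.* Now $h_1=0$. Equation (14) holds at $s=-s_1$ with the $n=1$ term absent, so only the constraint restricts $z_1$. **The most likely paths are exactly**
$$
Z(t)=\lim_{s\to-s_1}Z^{(s)}(t)+e^{i\chi}\sqrt{A_T-A_c}\;\varphi_1(t),\qquad 0\le\chi<2\pi. \tag{18}
$$

In both cases the maximal action is
$$
\mathcal S_{\max}=\ln\frac{u_0}{u_T}-T-\frac1\eta\sup_{s>-s_1}\,[W(s)-sA_T]. \tag{19}
$$
The two cases cover every reachable state, because Eq. (5) forbids $A_T<0$ and allows $A_T=0$ only when $Z\equiv0$.

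The action has no other local maxima. A stationary path with $s\ge-s_1$ is among those just found. For one with $s<-s_1$, choose $\chi$ so that ${\rm Re}(z_1^*e^{i\chi})=0$. The variation $e^{i\chi}\varphi_1$ is then tangent to the constraint. The quadratic form $\mathcal E+s\mathcal A$ takes the value $s+s_1<0$ on it, which violates the second-order condition for a constrained minimum.

The final states with $A_T>A_c$ have a fixed ratio $w/u$. They form a straight segment ending at the ground state. If $w_0\ne0$, it lies on the opposite side of the $z$ axis from the initial state, so the boundary conditions have no rotational symmetry. The circle (18) of equally likely paths nevertheless appears, without any drive.

These results also settle when one may set $y=Q=0$, as was done in Ref. [4]. For $y_0=y_T=0$, the path (11) is real and the restriction is exact. On the exceptional segment, all but two of the paths (18) leave the plane.

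For $\kappa=0$ the constraint disappears, and $\mathsf a=\mathsf d=1$, $\mathsf b=\epsilon_t$, $\mathsf c=0$. The unique minimizer of the convex functional $\mathcal E$ is then $Z=Z_0+(Z_T-Z_0)\epsilon_t/\epsilon_T$. This contains the ideal solution of Ref. [4], whose polar angle obeys $\tan(\theta/2)=e^{t/2}Z$.

## IV. Exact evaluation of the path integral

As in the linear formulation of quantum trajectories [13], let $\mathbb E_0$ be the average in which $I$ and $Q$ are themselves unit white noises. Then $Z$ is a Gaussian process. Applying Itô's rule to Eqs. (5) and (6) gives
$$dV=2\sqrt\eta\,e^{-t/2}\,{\rm Re}(Z^*r)\,dt=V\zeta(xI+yQ)\,dt\qquad\text{(Itô)}.$$
Thus $V(t)/V(0)$ is a positive, square-integrable martingale. By Girsanov's theorem, weighting with it makes $I-\zeta x$ and $Q-\zeta y$ white noises, as they are in the physical ensemble. For any functional $F$ of the trajectory up to time $t$,
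$$
\langle F\rangle=\frac{u_0}{2}\,\mathbb E_0[V(t)F]. \tag{20}
$$

For $s\ge0$, define $G_s(Z,t)=\mathbb E_0[e^{-sA(t)/\eta}\delta^2(Z(t)-Z)]$. It obeys the Feynman–Kac equation
$$
\partial_tG_s=\eta e^{-t}\partial_Z\partial_{Z^*}G_s+\frac\kappa2\big[\partial_Z(ZG_s)+\partial_{Z^*}(Z^*G_s)\big]-\frac{\kappa s}{\eta}|Z|^2G_s. \tag{21}
$$
The solution is
$$
G_s(Z,t)=\frac{e^{\kappa t/2}}{\pi\eta\,\mathsf b}\,e^{-W(s)/\eta}, \tag{22}
$$
where $W$ is Eq. (12) with endpoint $Z$ at time $t$. Indeed, substituting and matching powers of $Z$ and $Z_0$ leaves
$$
\frac{\dot{\mathsf b}}{\mathsf b}=e^{-t}\frac{\mathsf d}{\mathsf b}-\frac\kappa2,\qquad
\frac{d}{dt}\frac{\mathsf d}{\mathsf b}=\kappa s+\kappa\frac{\mathsf d}{\mathsf b}-e^{-t}\frac{\mathsf d^2}{\mathsf b^2},\qquad
\frac{d}{dt}\frac{\mathsf a}{\mathsf b}=-\frac{e^{-t}}{\mathsf b^2}.
$$
All three follow from Eq. (9) and $\det M=1$. As $t\to0$, Eq. (22) tends to $\delta^2(Z-Z_0)$.

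The function $\mathsf b$ is entire of order $1/2$ in $s$, with simple zeros $-s_n$. Hence $\mathsf b(s)=\mathsf b(0)\prod_n(1+s/s_n)$. Together with Eq. (15), this factorizes $G_s/G_0$ into Laplace transforms of noncentral chi-square laws. Conditioned on $Z(t)$, the variable $A(t)$ is therefore distributed as
$$
\sum_n\big|h_n+\sqrt{\eta/s_n}\;g_n\big|^2 \tag{23}
$$
under $\mathbb E_0$, where the $g_n$ are independent complex Gaussians of zero mean and unit variance.

We now invert the Laplace transform in $A$. The weight in Eq. (20) is $u_0e^{-t}/u$, and the Jacobian is $dA\,d^2Z=2e^{-2t}u^{-4}\,du\,dx\,dy$. **The probability density of the state is**
$$
P(u,x,y;t)=\frac{2u_0\,e^{(\kappa/2-3)t}}{\pi\eta^2u^5}\int_{\sigma-i\infty}^{\sigma+i\infty}\frac{ds}{2\pi i}\,\frac{e^{[sA-W(s)]/\eta}}{\mathsf b(t;s)}, \tag{24}
$$
for any $\sigma>-s_1$, with $Z$ and $A$ given by Eq. (4). The integral converges absolutely, because ${\rm Re}\,W(s)\ge W(\sigma)$ by Eq. (15), while $|\mathsf b|$ grows faster than any power along the contour. The real saddle point of the exponent is the most likely path condition (17).

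The density vanishes outside the spheroid and is strictly positive everywhere inside it. To see the latter, note that the first term of Eq. (23) has a positive density on $(0,\infty)$. The rest of the sum is independent of it and is arbitrarily small with positive probability. This holds for a distant tail by Markov's inequality, and for each of the finitely many remaining terms directly.

## V. Correlation functions

### A. Correlators of arbitrary order

Take $0<t_1\le\cdots\le t_n$, and let each $f_j$ be $u$, $w$ or $w^*$. By Eq. (6), $f_j(t_j)=\nu_j/V(t_j)$, where $\nu_j$ is $2e^{-t_j}$, $2e^{-t_j/2}Z(t_j)$ or its conjugate. The weight in Eq. (20) cancels the last denominator. For the others we write
$$\frac1{V(t_j)}=\int_0^\infty\frac{d\lambda_j}{\eta}\,e^{-\lambda_jV(t_j)/\eta}.$$
Since $V\ge e^{-t}$ and the $\nu_j$ have moments of all orders, these integrals may be taken outside the average.

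The remaining average is Gaussian. The terms $\lambda_jA(t_j)$ replace $s$ in Eq. (9) by the step function $s(t)=\sum_{j<n:\,t_j>t}\lambda_j$. By Eq. (12), multiplying the kernel by $e^{-\lambda_j|Z(t_j)|^2/\eta}$ multiplies its matrix on the left by $\begin{pmatrix}1&0\\ \lambda_j&1\end{pmatrix}$. Let $\hat M(t,t')$ be the resulting transfer matrix from $t'$ to $t$. It is the time-ordered product of these jumps and of the factors $M(t_b;s)M(t_a;s)^{-1}$ for the intervals $(t_a,t_b)$ between them.

Gaussian integration shows that kernels of the form (22) compose by multiplying their matrices, and that
$$\int G_s\,d^2Z=\frac{e^{\kappa t/2}}{\mathsf d}\,e^{-\mathsf c|Z_0|^2/(\eta\mathsf d)}.$$
Writing $\hat{\mathsf c},\hat{\mathsf d}$ for the entries of $\hat M(t_n,0)$, with all jumps included, we obtain
$$
\Big\langle\prod_{j=1}^nf_j(t_j)\Big\rangle=\frac{u_0}{2}\int_0^\infty\prod_{j<n}\Big[\frac{d\lambda_j}{\eta}\,e^{\lambda_j(\epsilon_{t_j}-\alpha_0/\eta)}\Big]\,
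\frac{e^{\kappa t_n/2}}{\hat{\mathsf d}}\,e^{-\hat{\mathsf c}|Z_0|^2/(\eta\hat{\mathsf d})}\,
\langle\!\langle\nu_1\cdots\nu_n\rangle\!\rangle. \tag{25}
$$
The double bracket is the normalized Gaussian average. It follows by Wick's theorem from $\langle\!\langle\delta Z\,\delta Z\rangle\!\rangle=0$ and, for $t\ge t'$,
$$
\langle\!\langle Z(t)\rangle\!\rangle=\frac{\hat{\mathsf d}(t_n,t)}{\hat{\mathsf d}}Z_0,\qquad
\langle\!\langle\delta Z(t)\,\delta Z^*(t')\rangle\!\rangle=\eta\,\frac{\hat{\mathsf d}(t_n,t)\,\hat{\mathsf b}(t',0)}{\hat{\mathsf d}}. \tag{26}
$$

To derive Eq. (26), multiply the kernel on $[0,t]$ by the integrated kernel on $[t,t_n]$. The coefficient of $-|Z(t)|^2/\eta$ in the exponent is
$$\frac{\hat{\mathsf d}(t,0)}{\hat{\mathsf b}(t,0)}+\frac{\hat{\mathsf c}(t_n,t)}{\hat{\mathsf d}(t_n,t)}=\frac{\hat{\mathsf d}}{\hat{\mathsf b}(t,0)\,\hat{\mathsf d}(t_n,t)}.$$
Completing the square gives the mean and variance. Restarting at $t'$ gives the conditional mean $Z(t')\,\hat{\mathsf d}(t_n,t)/\hat{\mathsf d}(t_n,t')$, and hence the covariance.

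### B. Two-time correlators

For $n=2$ and $t_1=t_2=t$, the weight in Eq. (25) is
$$
\begin{gathered}
L(s)\equiv\mathbb E_0\,e^{-sV(t)/\eta}=\frac{e^{\kappa t/2+s\epsilon_t}}{D}\,e^{-\Phi(s)/\eta},\\
D=\mathsf d+s\mathsf b,\qquad \psi=\frac{\mathsf c+s\mathsf a}{D},\qquad \Phi=\alpha_0s+|Z_0|^2\psi.
\end{gathered}\tag{27}
$$
Every second moment is then a single integral:
$$
\begin{pmatrix}\langle u^2\rangle\\ \langle uw\rangle\\ \langle w^2\rangle\\ \langle|w|^2\rangle\end{pmatrix}
=\frac{2u_0}{\eta}\int_0^\infty\! ds\,L(s)
\begin{pmatrix}e^{-2t}\\ e^{-3t/2}Z_0/D\\ e^{-t}Z_0^2/D^2\\ e^{-t}\big(|Z_0|^2/D^2+\eta\mathsf b/D\big)\end{pmatrix}. \tag{28}
$$
The Itô form of Eq. (1) has linear drifts $-u$ and $-\gamma_2w$, and noise coefficients quadratic in the state [4]. For $t_1>t_2$ we therefore have, for example,
$$
\begin{aligned}
\langle u(t_1)u(t_2)\rangle&=e^{-(t_1-t_2)}\langle u^2\rangle_{t_2},\\
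\langle x(t_1)y(t_2)\rangle&=e^{-\gamma_2(t_1-t_2)}\langle xy\rangle_{t_2},\\
\langle u(t_1)\xi_I(t_2)\rangle&=-\zeta e^{-(t_1-t_2)}\langle ux\rangle_{t_2},\\
\langle x(t_1)\xi_I(t_2)\rangle&=\zeta e^{-\gamma_2(t_1-t_2)}\langle u-x^2\rangle_{t_2}.
\end{aligned}\tag{29}
$$
The other components follow in the same way. Thus Eq. (28) gives exactly every correlator that was approximated in Ref. [4].

### C. Comparison with the diagrammatic expansion

Equation (9) implies $\dot D=\kappa D/2+se^{-t}\mathsf d$ and $\dot\psi=-s^2e^{-t}/D^2$. It follows that
$$D=e^{\kappa t/2}[1+s\epsilon_t+O(s^2)],\qquad \psi=s-\beta s^2+O(s^3),\qquad \beta=\frac{1-e^{-2\gamma_2t}}{2\gamma_2}.$$
For small $\eta$, the integrals (28) are dominated by $s=O(\eta)$. To first order in $\eta$, the equal-time covariances are
$$
\begin{aligned}
C_{uu}&=\zeta^2e^{-2t}u_0^2|w_0|^2\beta,\\
C_{ux}&=\zeta^2e^{-(1+\gamma_2)t}u_0x_0\big(|w_0|^2\beta-u_0\epsilon_t\big),\\
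C_{xx}&=\zeta^2e^{-2\gamma_2t}\Big[u_0^2\frac{1-e^{-(1-\kappa)t}}{1-\kappa}-2u_0x_0^2\epsilon_t+x_0^2|w_0|^2\beta\Big].
\end{aligned}\tag{30}
$$
These agree with the tree diagrams of Ref. [4].

The exact solution also determines the status of the whole series. The Itô generator has the form $\mathcal L_0+\eta\mathcal L_1$, and both terms preserve polynomials. Iterating in $\mathcal L_1$ gives the diagrammatic series through order $\eta^n$. The remainder is $O(\eta^{n+1})$ because the Bloch ball is bounded. The diagrammatic series is therefore the asymptotic expansion of Eq. (28).

Now $|Z_0|^2\psi(s)=\min_Z[W(s)+s|Z|^2]$ is nondecreasing for $s\ge0$, so $\Phi'\ge\alpha_0\ge1$. Changing variables to $\tau=\Phi(s)$ gives
$$
\langle u^2\rangle=\frac{2u_0e^{-2t}}{\eta}\int_0^\infty e^{-\tau/\eta}B(\tau)\,d\tau,\qquad
B(\Phi(s))=\frac{e^{\kappa t/2+s\epsilon_t}}{D(s)\,\Phi'(s)}. \tag{31}
$$
The function $B$ is independent of $\eta$ and analytic near every $\tau\ge0$. Since $s\le\tau$, it obeys $0<B\le e^{\epsilon_t\tau}$. By Watson's lemma, the diagrammatic series is $2u_0e^{-2t}\sum_nB^{(n)}(0)\eta^n$, and Eq. (31) is precisely its Borel sum. The integral converges up to $\eta=1$ because $\epsilon_t<1$.

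The other rows of Eq. (28) only add the factors $1/D$, $1/D^2$ and $\mathsf b/D$, which are bounded and analytic on $s\ge0$. **Borel summation of the diagrams therefore gives the exact two-time correlators for all $0<\eta\le1$.**

Ordinary summation fails. We first show that $D$ has a simple real zero $s_*$. For $\kappa=0$, $D=1+s\epsilon_t$. For $\kappa>0$, we have $D(0)>0$ and $D(-s_1)=\mathsf d_1<0$, so a zero lies between. It is simple because $(D/\mathsf b)'\ge1$ there, by Eq. (15) with endpoints $0$ and $1$. The identity $\mathsf c+s\mathsf a=(\mathsf aD-1)/\mathsf b$ then shows that $\psi$ has a simple pole at $s_*$.

Suppose the series converged for some $\eta\neq0$. Then $B$ would be entire, and the second equation in (31) would hold for complex $s$ by continuation. If $Z_0=0$, that equation gives $B$ a pole at $\alpha_0s_*$, a contradiction. If $Z_0\neq0$, then $\Phi$ maps a punctured neighborhood of $s_*$ onto a neighborhood of infinity, while $D\Phi'\to\infty$ as $s\to s_*$. Hence $B\to0$ at infinity, and Liouville's theorem gives $B\equiv0$, again a contradiction.

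**The series for the energy variance thus has zero radius of convergence**, for every $t>0$, every $\kappa\ge0$ and every initial state other than the ground state.

## VI. Trajectories that gain energy

Fix a level $0<u_c<2$. The choice $u_c=u_0$ describes net energy gain. The event $u(t)>u_c$ is the event $V<v$, with $v=2e^{-t}/u_c$. By Eq. (20), its probability is $(u_0/2)\,\mathbb E_0[V;\,V<v]$. Since
$$\int_0^\infty\frac{dv}{\eta}\,e^{-sv/\eta}\,\mathbb E_0[V;\,V<v]=-\frac{\eta L'(s)}{s},$$
Laplace inversion gives
$$
{\rm Prob}[u(t)>u_c]=-\frac{\eta u_0}{2}\int_{\sigma-i\infty}^{\sigma+i\infty}\frac{ds}{2\pi i}\,\frac{e^{sv/\eta}L'(s)}{s},\qquad\sigma>0. \tag{32}
$$

If $\eta<1$ or the initial state is mixed, the shrinking spheroid makes this probability vanish after a finite time. We therefore take $\eta=\alpha_0=1$, so that $|Z_0|^2=2/u_0-1$. The event becomes
$$Y\equiv e^t(A+|Z|^2)<Y_c\equiv2/u_c-1.$$
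Without dephasing, $A=0$ and the reference density of $|Z|^2$ near zero tends to $e^{-|Z_0|^2}$. This gives
$$
{\rm Prob}[u(t)>u_c]\sim\frac{u_0}{4}\,e^{1-2/u_0}\Big(\frac4{u_c^2}-1\Big)e^{-2t}\qquad(\kappa=0). \tag{33}
$$

For $\kappa>0$, set $s=\vartheta e^{2t}$ in Eq. (27), with $\vartheta>0$ fixed. Then $k=2\sqrt{\kappa\vartheta}\,e^t$ and $1\ll\omega\ll k$. The products ${\rm K}(\omega){\rm I}(k)$ dominate Eq. (10), so $\ln D\sim k$ and $\psi\sim\frac k2{\rm I}_\kappa(k)/{\rm I}_{\kappa-1}(k)\sim k/2$. Consequently
$$
\lim_{t\to\infty}e^{-t}\ln\mathbb E_0\,e^{-\vartheta e^tY}=-2\Gamma\sqrt\vartheta,\qquad \Gamma=\sqrt\kappa\,\big(1+\tfrac12|Z_0|^2\big). \tag{34}
$$

Let $\mathbb P_0$ denote probability in the reference ensemble. Chernoff's inequality with $\vartheta=\Gamma^2/Y_c^2$ gives
$$\limsup_{t\to\infty} e^{-t}\ln\mathbb P_0(Y<Y_c)\le-\Gamma^2/Y_c.$$
For the lower bound, take $0<Y'<Y_c$ and tilt the ensemble by $e^{-\vartheta e^tY}$ with $\vartheta=\Gamma^2/Y'^2$. Chernoff's inequality and Eq. (34) at neighboring values of $\vartheta$ show that the tilted law concentrates at $Y=Y'$. Undoing the tilt on $|Y-Y'|<\delta$, for small $\delta$, gives
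$$\liminf_{t\to\infty} e^{-t}\ln\mathbb P_0(Y<Y_c)\ge\vartheta(Y'-\delta)-2\Gamma\sqrt\vartheta.$$
This matches the upper bound as $\delta\to0$ and $Y'\to Y_c$.

On the event in question, the weight $V$ lies between $e^{-t}$ and $2e^{-t}/u_c$, so it does not affect the limit. We conclude that
$$
\lim_{t\to\infty}e^{-t}\ln{\rm Prob}[u(t)>u_c]=-\kappa\Big(\frac{2+u_0}{2u_0}\Big)^2\frac{u_c}{2-u_c}. \tag{35}
$$
Any nonzero dephasing thus changes the exponential law (33) into a doubly exponential one. The reason is visible in Eq. (3). Coherence acquired at early times is converted into mixedness, which then grows as $e^t$. To be excited at a late time, the qubit must have had almost no coherence over most of its early history.

## VII. Conclusions

We have solved the model of heterodyne fluorescence of Ref. [4] for all values of its parameters. One $2\times2$ matrix of Bessel functions determines the globally most likely paths, the distribution of states and all state correlators. The diagrammatic series for the two-time correlators is recovered as an asymptotic expansion whose Borel sum is exact.

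Dephasing has three qualitative effects. It spreads the state through the interior of the spheroid, creates a segment of final states with a circle of most likely paths, and suppresses late energy gain doubly exponentially. Equation (24) predicts the full profile of the shell observed in Ref. [2], where $\eta\approx0.24$ and $\kappa\approx0.24$. The solution relies on the absence of upward transitions, so it does not cover a Rabi drive or a thermal bath.

## Appendix: Arbitrary emitters with one excitation

Consider a ground state $|g\rangle$ and finitely many excited levels with projector $P_e$. Let the Hamiltonian obey $H=P_eHP_e$. Allow any unmonitored channels $J_\mu=P_eJ_\mu P_e$, which describe dephasing and transfer among the excited levels. The decay channels $L_\nu=|g\rangle\langle\ell_\nu|$, with $P_e\ell_\nu=\ell_\nu$, are monitored with efficiencies $\eta_\nu$ and real records $r_\nu$. This includes both homodyne and heterodyne detection.

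The unnormalized state obeys the linear Itô equation [13]
$$d\tilde\rho=\mathcal L\tilde\rho\,dt+\sum_\nu\sqrt{\eta_\nu}\,(L_\nu\tilde\rho+\tilde\rho L_\nu^\dagger)\,r_\nu dt,$$
where $\mathcal L$ is the Lindblad generator. Since $P_eL_\nu=0$, the block $R=P_e\tilde\rho P_e$ is deterministic. The coherence $c=P_e\tilde\rho|g\rangle$ and the likelihood $N={\rm Tr}\,\tilde\rho$ obey
$$
dc=-\Lambda c\,dt+\sum_\nu\sqrt{\eta_\nu}\,R\ell_\nu\,r_\nu dt,\qquad
dN=2\sum_\nu\sqrt{\eta_\nu}\,{\rm Re}\langle\ell_\nu|c\rangle\,r_\nu dt, \tag{A1}
$$
with $\Lambda=iH+\frac12\sum L_\nu^\dagger L_\nu+\frac12\sum J_\mu^\dagger J_\mu$. Thus $c(T)$ is affine in the record, and
$$
N(T)=1-{\rm tr}\,\mathcal K+2(f,r)+(r,\mathcal Kr). \tag{A2}
$$
Here $(\cdot,\cdot)$ is the $L^2$ product of records and $f_\nu(t)=\sqrt{\eta_\nu}\,{\rm Re}\langle\ell_\nu|e^{-\Lambda t}|c_0\rangle$. The symmetric kernel $\mathcal K$ is given for $t\ge t'$ by
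$$\mathcal K_{\nu\mu}(t,t')=\sqrt{\eta_\nu\eta_\mu}\;{\rm Re}\langle\ell_\nu|e^{-\Lambda(t-t')}R(t')|\ell_\mu\rangle.$$
By quantum regression, this is the real part of the first-order coherence function of the detected light. It is therefore positive and of finite trace. The term $-{\rm tr}\,\mathcal K$ converts the double Itô integral to an ordinary quadratic form.

For $\lambda\ge0$, Gaussian integration gives
$$
\mathbb E_0\,e^{-\lambda N}=\frac{\exp\!\big[-\lambda(1-{\rm tr}\,\mathcal K)+2\lambda^2\big(f,(1+2\lambda\mathcal K)^{-1}f\big)\big]}{\sqrt{\det(1+2\lambda\mathcal K)}}. \tag{A3}
$$
Under this weight, the record has mean $-2\lambda(1+2\lambda\mathcal K)^{-1}f$ and covariance $(1+2\lambda\mathcal K)^{-1}$. The normalized state has blocks $R/N$ and $c/N$, so its moments follow as in Sec. V.

The action is $\mathcal S=\ln N(T)-\|r\|^2/2$. A final state other than $|g\rangle$ fixes both $N(T)={\rm Tr}R(T)/{\rm Tr}(P_e\rho_T)$ and $c(T)$. Let $\mathcal N$ be the space of record changes that leave $c(T)$ unchanged. Suppose a record $r$ reaches the final state and is stationary for $\|r\|^2/2+\lambda N$ along $\mathcal N$. Any other record $r+\delta$ with the same final state then satisfies
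$$
\mathcal S[r]-\mathcal S[r+\delta]=\tfrac12\big(\delta,(1+2\lambda\mathcal K)\delta\big). \tag{A4}
$$
Hence $r$ is globally most likely if $1+2\lambda\mathcal K\ge0$ on $\mathcal N$.

This condition is also necessary whenever the constraint is regular, meaning that $f+\mathcal Kr$ is not orthogonal to $\mathcal N$. Suppose the form (A4) is negative on some $\delta\in\mathcal N$. After a small perturbation we may assume $(f+\mathcal Kr,\delta)\ne0$, and negativity forces $(\delta,\mathcal K\delta)>0$. By Eq. (A2), the record
$$r-\frac{2(f+\mathcal Kr,\delta)}{(\delta,\mathcal K\delta)}\,\delta$$
reaches the same final state, and by Eq. (A4) it is more likely. For the qubit, $\lambda=2s/(\eta u_0)$ and the criterion is $s\ge-s_1$.
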